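\documentclass[article]{elsarticle}

\usepackage{amssymb,amsmath,hyperref}
\biboptions{authoryear}

\newcommand{\eq}[1]{Eq.~(\ref{eq:#1})}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}
\title{\textbf{Fixation probabilities on superstars: a short proof of the exact limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arrangement of a population affects the chance that a beneficial mutation takes over. Superstars were proposed as graphs on which this chance approaches certainty. Jamieson-Lane and Hauert (2015 \emph{J. Theor. Biol.} \textbf{382} 44--56) bounded the limiting fixation probability of a mutant of fitness $r>1$ between $1-1/(r^4T)$ and $1-1/(1+r^4T)$, where $T$ grows linearly with the stem length $H$. Their derivation was later found to be heuristic. Here we give a short and complete proof, which also shows that the lower bound is the exact limit. With $B$ branches and reservoirs of size $L$, the fixation probability is $1-1/(r^4T)+O(H/B+H/L)$, and for $r<1$ it is at most $r^{BL}$. A few balance equations describe the invasion while mutants are rare, and a single supermartingale takes care of everything that happens later.
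\end{abstract}

\begin{keyword}
Moran process \sep evolutionary graph theory \sep amplifiers of selection \sep superstars
\end{keyword}
\end{frontmatter}

\section{Introduction}

A new mutation starts in a single individual, and one unlucky death can erase it however useful it is. The size of this risk depends on who can replace whom. The standard setting for the question is the Moran process \citep{moran}, in which residents of fitness $1$ compete with mutants of fitness $r$ in a population of fixed size $N$. In a large well-mixed population, one mutant with $r>1$ takes over with probability close to $1-1/r$. \citet{lhn} placed the individuals on a graph and found structures, called amplifiers, that raise this probability. They proposed the superstar as a structure on which it comes arbitrarily close to $1$.

The original formula for superstars was disproved by \citet{diaz13}, who treated stems of length three by solving $31$ linear equations on a computer. \citet{jlh} explained the discrepancy by observing that mutants travel along the stems in clusters, and they derived upper and lower bounds for all stem lengths. Their argument treats rapidly changing nodes as equilibrated and compares the number of mutants in the reservoirs with a random walk. \citet[Section~9]{galanis} pointed out that this comparison is heuristic, even while mutants are rare. By a long analysis they proved that fixation becomes certain on a different family, the megastars, and \citet{giakkoupis} did the same for a family of undirected graphs. For superstars we know of no complete proof of the lower bound.

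Here we prove both bounds of \citet{jlh} and show that the lower one is attained. Two observations keep the proof short. First, the chances of gaining and losing a reservoir mutant depend only on \emph{mean occupation times}. These obey simple balance equations, so nothing has to equilibrate and no individual history has to be followed. Second, $k$ reservoir mutants die out with probability at most $r^{-k}$, whatever the rest of the graph looks like. Crowded configurations therefore need no further analysis.

\section{Model}

\subsection{Moran process on graphs}
Each node of a strongly connected directed graph with node set $V$ holds one individual. In every step a parent $u$ is drawn with probability proportional to its fitness, and its offspring replaces the individual at an out-neighbour $v$, chosen with probability $w_{uv}=1/\mathrm{outdeg}(u)$. We put $w_{uv}=0$ if there is no link from $u$ to $v$. A configuration is the set $S\subseteq V$ of nodes held by mutants. The process ends in extinction, $S=\emptyset$, or in fixation, $S=V$. We write $\zeta(S)$ for the probability of extinction from $S$, and $\rho$ for the probability of fixation from one mutant at a uniformly random node.

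\subsection{Superstars}
A superstar has a root and $B$ branches. A branch consists of a reservoir of $L$ nodes and a stem with nodes $1,\dots,H$, where $H\ge2$. Links lead from the root to every reservoir node, from each reservoir node to node $1$ of its stem, from stem node $j$ to stem node $j+1$, and from stem node $H$ to the root. There are $M=BL$ reservoir nodes, and $N=M+BH+1$.

The result involves the \emph{expected train length} $T$ of \citet{jlh}. Suppose that node $1$ of a stem is kept resident and that node $2$ holds the only mutant of that stem. The mutants then occupy an interval $\{Z+1,\dots,A\}$, the train, starting from $(A,Z)=(2,1)$. At each change, $A$ increases by one with probability $r/(1+r)$, and otherwise $Z$ does. Stop when the train arrives, $A=H$, or vanishes, $A=Z$. Then $T$ is the mean of $A-Z$ at that moment. For $r>1$ it satisfies (see \ref{app:T})
\begin{align}
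\label{eq:T}
1+(H-2)\left(1-\frac1r\right)^2\le T\le H-1.
\end{align}

Our main result is that for every $r>1$ there is a constant $C(r)$ such that, for all $B,L\ge1$ and $H\ge2$,
\begin{align}
\label{eq:main}
\left|\rho-\left(1-\frac1{r^4T}\right)\right|\le C(r)\,\epsilon,
\qquad\text{where }\epsilon=\frac HB+\frac HL.
\end{align}
In particular, if $H$ is fixed and $B,L\to\infty$ in any manner, then $\rho$ converges to a limit $\rho_H$, and
\begin{align}
\label{eq:bounds}
1-\frac1{r^4(H-1)(1-\frac1r)^2}\le 1-\frac1{r^4T}=\rho_H\le1-\frac1{1+r^4T}\le1-\frac1{1+r^4H}.
\end{align}
These are the bounds stated by \citet{jlh}, with equality in their lower bound $1-1/(r^4T)$. For $r<1$ we show that $\rho\le r^{BL}$ (see \ref{app:del}).

\section{Proof}

Following \citet{diaz16}, we let each individual reproduce in continuous time, at a rate equal to its fitness. This leaves the law of the sequence of configurations unchanged. Let $X_t$ be the configuration at time $t$. The \emph{drift} $\D f$ of a function $f$ of the configuration is the sum, over all transitions, of the rate times the resulting change in $f$. Our only tool besides the Markov property is Dynkin's formula for finite Markov chains: for any stopping time $\tau$ of finite mean,
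\begin{align}
\label{eq:dynkin}
\E f(X_\tau)-f(X_0)=\E\int_0^\tau\D f(X_t)\,dt.
\end{align}
Unless stated otherwise $r>1$, and constants in $O(\cdot)$ depend on $r$ alone. We put $\gamma=r^4T$. By \eq{T} we have $\gamma\ge r^4$, $\gamma=O(H)$ and $H=O(T)$.

\subsection{Timescales}
\label{sect:round}
Let $K(S)$ be the number of mutants in the reservoirs. We cut the process into \emph{rounds}. A round ends as soon as $K$ changes or the last mutant disappears.

Sections \ref{sect:round}--\ref{sect:slow} concern a single round. Fix an integer $m\ge1$ with
\[
\eta:=m\epsilon\le c,
\]
where $c\in(0,1/2]$ is a sufficiently small constant depending on $r$. In particular $m\le L/4$. The round may start from any nonempty configuration that has $k\le m$ reservoir mutants and in which at most $m$ branches contain mutants. We call these branches \emph{active}. Their stems and the root may be in any state. Until the round ends, the reservoirs do not change and the other branches remain free of mutants.

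The duration $\tau$ of the round is at most the absorption time, so it has finite mean. Write
\[
\av f=\E\int_0^\tau f(X_t)\,dt,
\]
so that $\av1=\E\tau$. \eq{dynkin} gives the balance equation
\begin{align}
\label{eq:balance}
|\av{\D f}|\le F\qquad\text{whenever }0\le f\le F.
\end{align}
Let $p_+$ and $p_-$ be the probabilities that the round ends with the gain and the loss of a reservoir mutant, and let $x_0$ be the indicator that the root is a mutant. Gains occur at rate $r(1-k/M)x_0$ and losses at rate $(k/M)(1-x_0)$. Hence \eq{dynkin}, applied to the indicators of $K=k\pm1$, yields
\begin{align}
\label{eq:ppm}
p_+=r\left(1-\frac kM\right)\av{x_0},\qquad p_-=\frac kM\bigl(\av1-\av{x_0}\bigr).
\end{align}
To compare the two, we compute $\av{x_0}$ by working down the stem.

\subsection{Top of stem}
Fix an active branch $b$, with $k_b\le m$ mutants in its reservoir. Let $x_j$ be the indicator that its stem node $j$ is a mutant. Then
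\[
\D x_1=rk_b(1-x_1)-(L-k_b)x_1=rk_b-\bigl(L+(r-1)k_b\bigr)x_1,
\]
and \eq{balance} gives
\begin{align}
\label{eq:top}
\av{x_1}=(1+O(\eta))\,\frac{rk_b}L\av1+O(1/L).
\end{align}

\subsection{Middle of stem}
Call the nodes $2,\dots,H$ the \emph{body} of the stem, and let $y$ be the indicator that the body contains a mutant. Let $h$ be the mean total time for which node $H$ would hold a mutant if the body started from its present state and node $1$ were kept resident forever. In that situation residents advance from node $1$ at unit rate and clear the body in mean time at most $H-1$, so $0\le h\le H$. Clearly $h=0$ if $y=0$. If node $2$ is the only mutant in the body then $h=T$, because a train that arrives with length $\ell$ is eroded from behind at unit rate and so holds node $H$ for mean time $\ell$.

When $x_1=0$, conditioning on the first transition in the definition of $h$ gives $\D h=-x_H$. Switching to $x_1=1$ alters only the transitions of node $2$, which have rate at most $r$ and change $h$ by at most $H$. If $x_1=1$ and $y=0$, then $x_H=0$ and $\D h=rT$ exactly. In all cases, therefore,
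\begin{align}
\label{eq:Dh}
\D h=-x_H+rTx_1+O(Hx_1y).
\end{align}

The last term accounts for all collisions between trains, and we bound it with two more balance equations. Put $d=H+1-j$ if $j$ is the first mutant node of the body, and $d=0$ if there is none. Then
\begin{align*}
\D d&\le-y+rHx_1,\\
\D(x_1y)&\le rk_by+rx_1-(L-k_b)x_1y.
\end{align*}
For the first inequality, if $x_1=0$ then $d$ cannot increase, and the first mutant of the body, if any, is overwritten at rate $1$. If $x_1=1$ then $\D d\le r(H-1)\le rH-y$. For the second, $x_1y$ can rise only when a reservoir mutant reproduces while $y=1$, or when a mutant at node $1$ reproduces. It is reset to $0$ whenever a resident of the reservoir reproduces. By \eq{balance}, we get $\av y\le H+rH\av{x_1}$ and then
\[
\av{x_1y}\le\frac{1+rm\av y+r\av{x_1}}{L-m}=O(\eta)\bigl(1+\av{x_1}\bigr).
\]
Now apply \eq{balance} to $h$. Since $H=O(T)$, \eq{Dh} becomes
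\begin{align}
\label{eq:middle}
\av{x_H}=(1+O(\eta))\,rT\av{x_1}+O(H).
\end{align}

\subsection{Bottom of stem}
Let $s\le m$ be the number of stems whose last node is a mutant. Inserting \eq{top} into \eq{middle} and summing over the active branches gives
\[
\av s=(1+O(\eta))\,\frac{r^2Tk}L\av1+O(mH).
\]
The root has drift
\[
\D x_0=rs(1-x_0)-(B-s)x_0=rs-\bigl(B+(r-1)s\bigr)x_0.
\]
Thus $B\av{x_0}=(1+O(\eta))\,r\av s+O(1)$ by \eq{balance}, and so
\begin{align}
\label{eq:bottom}
r\av{x_0}=(1+O(\eta))\,\frac{\gamma k}M\av1+O(\eta).
\end{align}

\subsection{Slow dynamics in reservoirs}
\label{sect:slow}
Since $p_+\le1$ and $k/M\le1/4$, \eq{ppm} shows that $\av{x_0}=O(1)$. For small $c$, \eq{bottom} then shows that $\gamma k\av1/M=O(1)$, and hence that $r\av{x_0}=\gamma k\av1/M+O(\eta)$. As $\gamma k/M=O(\eta)$, substituting into \eq{ppm} gives
\begin{align}
\label{eq:bias}
p_+=\gamma p_-+O(m\epsilon).
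\end{align}
This is the bias $r^4T$ predicted by \citet{jlh}. It holds from every starting configuration allowed in Section~\ref{sect:round}, including those with $k=0$.

\subsection{Upper bound on extinction probability}
\label{sect:crude}
We next need a rough bound that is valid in all configurations. Give node $v$ the weight
\[
a_v=\begin{cases}
1&\text{if $v$ is a reservoir node,}\\
1/M&\text{if $v$ is node $1$ of a stem,}\\
1/B&\text{otherwise,}
\end{cases}
\]
and put $a(S)=\sum_{v\in S}a_v$. Each reservoir node lies on one directed cycle, which runs through its stem and the root. If we send a flow $1/M$ around each of these $M$ cycles, the total flow on the link $u\to v$ is exactly $w_{uv}a_v$. A cycle leaves any set $S$ as often as it enters it, so
\[
\sum_{u\in S,\,v\notin S}w_{uv}a_v=\sum_{u\notin S,\,v\in S}w_{uv}a_v=:Q.
\]
By convexity, $\theta^a-1\le a(\theta-1)$ for $\theta>0$ and $0\le a\le1$. For any $r>0$, the function $G(S)=r^{-a(S)}$ therefore satisfies
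\begin{align*}
\frac{\D G}G&=\sum_{u\in S,\,v\notin S}rw_{uv}\bigl(r^{-a_v}-1\bigr)+\sum_{u\notin S,\,v\in S}w_{uv}\bigl(r^{a_v}-1\bigr)\\
&\le r\left(\frac1r-1\right)Q+(r-1)Q=0.
\end{align*}
Applying \eq{dynkin} at the absorption time gives
\begin{align}
\label{eq:super}
\zeta(S)+\bigl(1-\zeta(S)\bigr)\,r^{-a(V)}\le r^{-a(S)}.
\end{align}
For $r>1$ we conclude that
\begin{align}
\label{eq:crude}
\zeta(S)\le r^{-K(S)}\qquad\text{for every configuration }S.
\end{align}

The balance of flows used here is the idea behind the circulation theorem of \citet{lhn}. The weights are proportional to the neutral fixation probabilities, which serve as a potential in \citet{diaz14} for undirected graphs and in \citet{brewster} for directed ones. \eq{crude} is a directed counterpart of the bound of \citet[Lemma~6]{giakkoupis}.

\subsection{Fixation probability}
Start with one mutant in a reservoir. Let $S_n$ be the configuration after $n$ rounds, with $S_n=\emptyset$ once the mutants are extinct, and let $n_*=\lfloor c/\epsilon\rfloor$. After $n$ rounds at most $n+1$ reservoir nodes have ever held a mutant, and only their branches can contain mutants. So if $n<n_*$ and $S_n\ne\emptyset$, then \eq{bias} applies to the next round with $m=n+1$.

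Put $U(S)=r^{-K(S)}$ for $S\ne\emptyset$, and $U(\emptyset)=0$. Then
\begin{align}
\label{eq:U}
\bigl|\zeta(S)-\gamma^{-K(S)}\bigr|\le U(S),
\end{align}
because both terms on the left equal $1$ if $S=\emptyset$, and both lie in $[0,r^{-K(S)}]$ by \eq{crude}.

The mean of $U$ decays geometrically. Indeed, \eq{bias} and $p_++p_-\le1$ give $(1+\gamma)p_-\le1+O(c)$. As $\gamma\ge r^4$, we have $p_-\le1/(1+r^2)$ for small $c$. Each round thus multiplies the mean of $U$ by at most
\[
\frac{p_+}r+rp_-\le\frac1r+\left(r-\frac1r\right)p_-\le\frac{2r}{1+r^2}=:\kappa<1,
\]
and so $\E U(S_n)\le\kappa^n$ for $n\le n_*$.

The mean of $\gamma^{-K}$ hardly changes. For $n<n_*$, \eq{bias} shows that its conditional mean change in round $n+1$ is
\[
\gamma^{-K(S_n)}\left(1-\frac1\gamma\right)(\gamma p_--p_+)=O\bigl((n+1)\epsilon\bigr)\,U(S_n),
\]
where we set $p_\pm=0$ if $S_n=\emptyset$.

By the strong Markov property, $\zeta(S_0)=\E\zeta(S_{n_*})$. Using \eq{U} at $S_{n_*}$ and adding up the changes, we obtain
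\[
\left|\zeta(S_0)-\frac1\gamma\right|\le\kappa^{n_*}+O(\epsilon)\sum_{n\ge0}(n+1)\kappa^n=O(\epsilon),
\]
since $\kappa^{n_*}=O(1/(n_*+1))$ and $n_*+1>c/\epsilon$. Finally, a uniformly placed mutant misses the reservoirs with probability $(BH+1)/N\le2\epsilon$. This proves \eq{main}. \qed

\section{Robustness}

\subsection{Scaling}
\eq{main} requires no relation between $B$ and $L$, and it lets $H$ grow with them. For example, the superstars with $B=L=H^2$ have $N\sim H^4$, and for every fixed $r>1$ they satisfy
\[
1-\rho=O(1/H)=O(N^{-1/4}).
\]
A single explicit family of superstars thus makes the fixation of every beneficial mutation asymptotically certain. \citet{galanis} proved that no family of superstars achieves $1-\rho=o\bigl((N\log N)^{-1/3}\bigr)$ for all $r>1$.

\subsection{Mutations}
\citet{jlh} argued that amplification is lost if mutations arise during reproduction. This also follows from \eq{bias}. In a resident population a newborn lands in a reservoir only if its parent is the root, which has probability $1/N\le\epsilon$. A single mutant anywhere else starts a round with $k=0$ and $m=1$, so that $p_-=0$ and $p_+=O(\epsilon)$. Unless this round ends with a gain, it ends in extinction. The fixation probability is therefore $O(\epsilon)$.

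\section{Conclusion}
On large superstars a beneficial mutant reaches fixation with limiting probability exactly $1-1/(r^4T)$, which tends to $1$ as the stems grow. For $H=2$ we have $T=1$, and the limit is the value $1-1/r^4$ proposed by \citet{lhn}. For $H=3$ we have $T=2r/(1+r)$, and the limit $1-(1+r)/(2r^5)$ lies just below the upper bound of \citet{diaz13}. We have not evaluated the constant $C(r)$, so we make no claim about the numerical bounds for particular finite graphs that \citet{jlh} give alongside their limit theorem.

The trains, the bias $r^4T$ and the use of $\gamma^{-K}$ as a martingale are all due to \citet{jlh}. What is new is the way they are justified. The balance equations replace the separation of timescales and the analysis of each train at the root. \eq{crude} replaces the comparison with a random walk once mutants are numerous.

\appendix

\section{Expected train length}
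\label{app:T}
A train fits inside the body of the stem, so $T\le H-1$. Its length $\ell=A-Z$ starts at $1$ and moves up with probability $r/(1+r)$ and down with probability $1/(1+r)$, for at most $2H$ steps. Both $r^{-\ell}$ and $\ell-(1-1/r)A$ are martingales. The first shows that the train vanishes with probability at most $1/r$, so it arrives with probability at least $1-1/r$. The second then gives, at the stopping time,
\[
T=1+\left(1-\frac1r\right)\E(A-2)\ge1+(H-2)\left(1-\frac1r\right)^2,
\]
which proves \eq{T}.

The proof does not need a closed form for $T$, but the one given by \citet{jlh} is quickly recovered. For $H\ge3$, a train that arrives with $Z=z$ follows a lattice path from $(2,1)$ to $(H-1,z)$ that avoids $A=Z$, and then takes one step in $A$. By reflection in the diagonal, the paths that do meet $A=Z$ are as numerous as all paths from $(1,2)$ to $(H-1,z)$. Hence
\[
T=\sum_{z=1}^{H-1}(H-z)\,\frac{r^{H-2}}{(1+r)^{H+z-3}}\left[\binom{H+z-4}{z-1}-\binom{H+z-4}{z-2}\right].
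\]

\section{Deleterious mutations}
\label{app:del}
\eq{super} holds for all $r>0$ and gives $1-\zeta(S)\le r^{a(V)-a(S)}$. The reservoirs and the stem bodies together have weight $M+H-1\ge M+1$, while a single mutant has weight at most $1$. For $r<1$ it follows that $\rho\le r^{BL}$, for every stem length and wherever the mutant arises.

\end{document}
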